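\documentclass{amsart}
\usepackage{amssymb,enumerate}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exm}{Example}[section]
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bnu}{\bar\nu}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title[Hidden jumps of L\'evy processes]{Hidden Jumps of L\'evy Processes:
Necessary and Sufficient Conditions and Uniformity in the Number of Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
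\subjclass[2020]{60G51, 60G70, 60F10, 60B12}
\keywords{hidden regular variation, L\'evy process, big jump principle,
subexponential distribution, total variation}

\begin{document}

\begin{abstract}
We characterize the hidden regular variation that Lindskog, Resnick and Roy
found for L\'evy processes. For any sequence of L\'evy processes in a separable
Banach space, the $j$-jump limit theorem for one $j$ is equivalent to the
theorem for all $j$, and to tail convergence of the marginal at time one. This
gives the exact range of time and space scalings for every tail index. We then
obtain an asymptotic formula, uniform in all $j\geq1$, for the probability of
being far from the step functions with fewer than $j$ jumps. It decides when
the conditioned path is described in total variation by $j$ independent big
jumps. For fixed $j$ and positive jumps this happens precisely for
subexponential L\'evy measures. For a regularly varying L\'evy density, the
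description at height $x$ holds uniformly in $j$ precisely when the paths have
bounded variation, and precisely for $j=o(x^2)$ when there is a Gaussian
component.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines when the hidden jumps of a L\'evy process can be
recovered from its tail behavior, and how many of them can be recovered.

A heavy tailed process usually enters a remote set by a single jump. Sets that
no single jump can reach occur in reinsurance and in queues with several
servers, and their probabilities need a finer normalization. Lindskog, Resnick
and Roy \cite[Theorem 5.1]{LRR} supplied one. Let $X$ be a real L\'evy process
with positive jumps whose L\'evy measure satisfies
$t\nu(b(t)x,\infty)\to x^{-\alpha}$. They proved that for each fixed $j\geq1$,
\begin{equation}\label{eq:LRR}
tP[X/b(t^{1/j})\in\cdot\,]\quad\text{converges in }
\M(\D\setminus\D^{\uparrow}_{\leq j-1}),
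\end{equation}
where $\D^\uparrow_{\leq j-1}$ denotes the nondecreasing step functions with
fewer than $j$ jumps. The limit is carried by step functions with $j$ jumps.
The case $j=1$ is due to Hult and Lindskog \cite{HL}.

Rhee, Blanchet and Zwart \cite{RBZ} proved the analogue of \eqref{eq:LRR} for
$X(n\cdot)/n$ when $X$ is centered and $\alpha>1$, and also treated two sided
jumps. Dombry, Tillier and Wintenberger \cite{DTW} worked with marked point
processes, including triangular arrays, and deduced results for risk processes.
Multivariate L\'evy measures which themselves have hidden regular variation are
studied in \cite{DF,BLWZ}. For Weibull and lognormal tails there are
logarithmic asymptotics \cite{BBRZ,SR}. These multiple jump theorems give
sufficient conditions, and the number of jumps is held fixed. Much more is known
about one jump. Admissible scalings are found in \cite{Nagaev,DDS,HLMS,BBY},
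subexponential L\'evy measures are treated in \cite{EGV,RS,WX}, and conditional
laws are described in total variation in \cite{AL}.

We have four aims.
\begin{enumerate}
\item We replace the hypotheses of \eqref{eq:LRR} by a necessary and sufficient
condition. Theorem \ref{thm:equiv} applies to any sequence of L\'evy processes
in a separable Banach space. It shows that all levels of hidden regular
variation hold or fail together, that the marginal at time one decides which,
and that only one form of limit is possible.

\item We find all scalings of time and space under which a L\'evy process with
regularly varying L\'evy measure has hidden jumps (Theorem \ref{thm:range}).
Every $\alpha>0$ and every centering is covered.

\item We let $j$ be arbitrary and replace weak convergence by total variation.
Assuming only the principle of one big jump, Theorem \ref{thm:uniform} gives an
asymptotic equivalence that is uniform in $j\geq1$. As a consequence, for
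positive jumps the $j$-jump principle in total variation characterizes
subexponential L\'evy measures (Corollary \ref{cor:subexp}).

\item We make the uniform formula explicit for real processes with a smooth
tail (Theorem \ref{thm:explicit}). The number of recoverable jumps turns out to
be governed by the roughness of the path at small times; see Table
\ref{table}.
\end{enumerate}

Several tools are borrowed: the convergence theory of \cite{LRR}, the
Hoffmann-J{\o}rgensen iteration, inequalities of Montgomery-Smith \cite{MS} and
of Einmahl and Li \cite{EL}, the Kac--Spitzer formula \cite{Spitzer}, and
Cram\'er's exponential tilting. The step behind (3) and (4) is to cut the path
at successive oscillation times, as in proofs of Skorohod tightness. This turns
the distance from the step functions into an exact renewal event. We do not
address the refinements in \cite{RBZ,DF,BLWZ} in which different directions have
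different tail indices, nor random walks.

\section{Step functions and small jumps in the space $\D$}\label{sec:setup}

For a closed subset $\bC$ of a metric space $\bS$, let $\bC^r$ be the set of
points at distance less than $r$ from $\bC$. As in \cite{LRR},
$\M(\bS\setminus\bC)$ consists of the Borel measures on $\bS\setminus\bC$ that
are finite off each $\bC^r$. Convergence is tested on the class
$\cC(\bS\setminus\bC)$ of bounded, continuous, nonnegative functions that vanish
on some $\bC^r$. We use the Portmanteau theorem \cite[Theorem 2.1]{LRR}.
It says that each of the following is equivalent to convergence: convergence on
the uniformly continuous test functions; the usual bounds for open and closed
sets bounded away from $\bC$; convergence on continuity sets bounded away from
$\bC$; weak convergence of the restrictions to $\bS\setminus\bC^r$ for all but
countably many $r$.

Let $(\B,|\cdot|)$ be a separable Banach space and $\D=\D([0,1],\B)$, with the
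Skorohod metric $d_{\rm sk}$ used in \cite{LRR}. Write
$\|\xi\|_s=\sup_{t\leq s}|\xi(t)|$ and $\|\xi\|=\|\xi\|_1$. Let $\D_{\leq m}$ be
the set of all step functions with at most $m$ jumps, with any initial value and
any jump directions. This set is invariant under time changes, so
\[
\rho_j(\xi):=2d_{\rm sk}(\xi,\D_{\leq j-1})
=2\inf_{\zeta\in\D_{\leq j-1}}\|\xi-\zeta\|.
\]
For an interval $I$ put $\osc(\xi,I)=2\inf_{c\in\B}\sup_{t\in I}|\xi(t)-c|$.
This is a seminorm in $\xi$, it dominates every increment over $I$, and for real
paths it equals $\sup_I\xi-\inf_I\xi$. Note that $\rho_1(\xi)=\osc(\xi,[0,1])$.
The first lemma explains why we regard $\rho_j$ as the size of the $j$th hidden
jump.

\begin{lem}\label{lem:rho}
(i) If $0\leq t_0<\dots<t_j\leq1$, then
$\rho_j(\xi)\geq\min_i\osc(\xi,[t_{i-1},t_i])$. In particular $\rho_j(\xi)$ is
at least the norm of the $j$th largest jump of $\xi$.
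\\
(ii) For a step function with exactly $j$ jumps, $\rho_j$ is the norm of the
smallest jump.
\\
(iii) $\D_{\leq j-1}$ is closed.
\end{lem}

L\'evy processes start at $0$ and are defined on $[0,\infty)$; we restrict them
to $[0,1]$ to obtain elements of $\D$. If $X$ has L\'evy measure $\nu$, set
$\bnu(r)=\nu\{|y|>r\}$, and let $X^r$ be $X$ with all jumps of norm greater than
$r$ subtracted. Then $X^r$ is a L\'evy process independent of the compound
Poisson process $X-X^r$.

\begin{lem}\label{lem:max}
Let $X$ be a L\'evy process in $\B$, $r>0$ and $0<s\leq1$.
\\
(i) $P[\|X\|_s>r]\leq c_0P[|X(s)|>r/c_0]$ for a universal constant $c_0$.
\\
(ii) $P[\|X\|_s>2r]\leq-2s\log P[\|X\|\leq r]$.
\\
(iii) If the jumps of $X$ have norm at most $\delta$, then
$P[\|X\|_s>2k\delta]\leq P[\|X\|_s>\delta]^k$ for integers $k\geq1$.
\end{lem}

Now let $X_n$ be L\'evy processes with L\'evy measures $\nu_n$, and let
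$\gamma_n\to\infty$. The following boundedness condition will recur:
\begin{equation}\label{eq:B}
\limsup_{n\to\infty}\gamma_nP[|X_n(1)|>r]<\infty\quad\text{for every }r>0.
\end{equation}
It forces the small jumps to be negligible at every polynomial order.

\begin{lem}\label{lem:small}
Assume \eqref{eq:B} and fix $\delta,r>0$. There is a constant $C$ such that for
all large $n$, all $0<s\leq1$ and all $k\geq1$,
\[
\bnu_n(r)\leq \frac C{\gamma_n},\qquad
P[\|X_n^\delta\|_s>r]\leq \frac{Cs}{\gamma_n},\qquad
P[\|X_n^\delta\|_s>2k\delta]\leq\Bigl(\frac{Cs}{\gamma_n}\Bigr)^k.
\]
\end{lem}

\subsection{Proofs}
\subsubsection{Proof of Lemma \ref{lem:rho}.}
An element of $\D_{\leq j-1}$ has no jump in at least one of the intervals
$(t_{i-1},t_i]$, and is then constant on $[t_{i-1},t_i]$. This gives the
inequality in (i). For its consequence, take $t_0=0$ and let $t_1,\dots,t_j$ be
jump times. For the upper bound in (ii), replace the two values adjacent to the
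smallest jump by their midpoint. If $\xi\notin\D_{\leq j-1}$, there are
$t_0<\dots<t_j$ with $\xi(t_{i-1})\neq\xi(t_i)$ for all $i$. Then
$\rho_j(\xi)>0$, which proves (iii). \qed

\subsubsection{Proof of Lemma \ref{lem:max}.}
Montgomery-Smith \cite{MS} showed that partial sums of iid vectors in a Banach
space satisfy $P[\max_{k\leq m}|S_k|>r]\leq c_0P[|S_m|>r/c_0]$. Apply this along
dyadic partitions of $[0,s]$ to get (i).

For (ii), let $m=\lfloor1/s\rfloor\geq1/(2s)$. If $\|X\|\leq r$, then $X$ stays
within $2r$ of its starting point on each of $m$ consecutive intervals of length
$s$. So $P[\|X\|\leq r]\leq\exp\{-mP[\|X\|_s>2r]\}$.

For (iii), note that $|X|\leq2\delta$ at the first time it exceeds $\delta$.
Restart there by the strong Markov property and iterate. \qed

\subsubsection{Proof of Lemma \ref{lem:small}.}
Lemma \ref{lem:max}(i) gives $P[\|X_n\|>r]=O(1/\gamma_n)$ for every $r$. Since
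$1-e^{-\bnu_n(2r)}\leq P[\|X_n\|>r]$, the first bound follows. Hence
$P[\|X_n^\delta\|>r]\leq P[\|X_n\|>r]+\bnu_n(\delta)=O(1/\gamma_n)$ for every
$r$. Now apply parts (ii) and (iii) of Lemma \ref{lem:max}. \qed

\section{Characterizing hidden regular variation}\label{sec:char}

\subsection{Arbitrary sequences of L\'evy processes}
For $\mu\in\M(\B\setminus\{0\})$ define a measure $\mu^{(j)}$ on $\D$ by
\[
\mu^{(j)}(f)=\frac1{j!}\int_{[0,1]^j}\int
f\Bigl(\sum_{i=1}^jy_i1_{[u_i,1]}\Bigr)\,\mu(dy_1)\cdots\mu(dy_j)\,du .
\]
Fix a closed set $\bK\subset\B$ carrying all the $\nu_n$. Call a closed set
$\bC\subset\D$ \emph{$j$-admissible} if it contains every function
$\sum_{i=1}^my_i1_{[u_i,1]}$ with $0\leq m<j$, $y_i\in\bK$ and $u_i\in(0,1]$.
The set $\D_{\leq j-1}$ is always $j$-admissible, and $\{0\}$ is
$1$-admissible. If $\bK=[0,\infty)$, then $\D^\uparrow_{\leq j-1}$ is
$j$-admissible.

\begin{thm}\label{thm:equiv}
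Let $X_n$ be L\'evy processes in $\B$ and let $\gamma_n\to\infty$. The following
are equivalent.
\begin{enumerate}[(i)]
\item $\gamma_nP[X_n(1)\in\cdot\,]$ has a nonzero limit in
$\M(\B\setminus\{0\})$.
\item Condition \eqref{eq:B} holds and $\gamma_n\nu_n$ has a nonzero limit in
$\M(\B\setminus\{0\})$.
\item For some $j\geq1$, $\gamma_n^jP[X_n\in\cdot\,]$ has a nonzero limit in
$\M(\D\setminus\D_{\leq j-1})$.
\item For every $j\geq1$, $\gamma_n^jP[X_n\in\cdot\,]$ has a nonzero limit in
$\M(\D\setminus\D_{\leq j-1})$.
\end{enumerate}
In this case the limits in (i) and (ii) are the same measure $\mu$, and for
every $j\geq1$ and every $j$-admissible $\bC$,
\begin{equation}\label{eq:main}
\gamma_n^jP[X_n\in\cdot\,]\to\mu^{(j)}\quad\text{in }\M(\D\setminus\bC).
\end{equation}
\end{thm}

Nothing is assumed in (iii) about the form of the limit. Thus a L\'evy process
cannot be regularly varying on $\D\setminus\D_{\leq j-1}$ for any $j$ unless its
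L\'evy measure is regularly varying. This is a converse to \eqref{eq:LRR}.

\subsection{The exact range of scalings}
Let $Z$ be a L\'evy process in $\B$ whose L\'evy measure $\nu$ is regularly
varying with index $\alpha>0$. That is, $\bnu$ is regularly varying with index
$-\alpha$ and $\nu(x\,\cdot)/\bnu(x)\to\mu\neq0$ in $\M(\B\setminus\{0\})$.
Take any $T_n>0$, $a_n\in\B$ and $x_n\to\infty$, and set
\begin{equation}\label{eq:scaled}
X_n(t)=\frac{Z(T_nt)-a_nt}{x_n},\qquad \lambda_n=T_n\bnu(x_n),\qquad
\sigma^2(x)=\sup_{\phi}\Var\phi(Z^x(1)),
\end{equation}
where $\phi$ ranges over the unit ball of the dual of $\B$. When $\B=\R$,
$\sigma^2(x)$ is the Gaussian variance plus $\int_{|y|\leq x}y^2\nu(dy)$.

\begin{thm}\label{thm:range}
The statements of Theorem \ref{thm:equiv} hold for the processes
\eqref{eq:scaled} and some $\gamma_n\to\infty$ if and only if
\begin{equation}\label{eq:range}
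\lambda_n\to0,\qquad X_n(1)\to0\text{ in probability},\qquad
\frac{T_n\sigma^2(x_n)}{x_n^2}\log\frac1{\lambda_n}\to0 .
\end{equation}
In this case \eqref{eq:main} holds with $\gamma_n=1/\lambda_n$.
\end{thm}

\begin{exm}
The choice $T_n=1$, $a_n=0$ always satisfies \eqref{eq:range}, because
$\sigma^2(x)=O(x^{2-c})$ for some $c>0$. With $\bK=[0,\infty)$ we recover
\eqref{eq:LRR}; the factor $1/j!$ accounts for the ordering of the jumps in
\cite{LRR}. For centered real $Z$ with $\alpha>1$, the choice $T_n=x_n=n$,
$a_n=0$ recovers the one sided theorem \cite[Theorem 3.1]{RBZ}.
\end{exm}

\begin{exm}
Let $\B=\R$, $T_n\to\infty$ and $a_n=EZ^{x_n}(T_n)$. By Chebyshev's inequality
the middle condition in \eqref{eq:range} follows from the other two. Karamata's
theorem then reduces \eqref{eq:range} to
\[
\begin{array}{ll}
T_n\bnu(x_n)\to0&\text{if }\alpha<2,\\
T_n\log T_n\log\log T_n=o(x_n^2)&\text{if }\bnu(x)\sim x^{-2},\\
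T_n\log T_n=o(x_n^2)&\text{if }\alpha>2.
\end{array}
\]
These are the orders familiar from the theory of one jump
\cite{Nagaev,DDS,BBY}. They are necessary and sufficient for every $j$.
\end{exm}

\subsection{Proofs}
\subsubsection{Preliminaries.}
Write $\mu_n=\gamma_n\nu_n$.

\begin{lem}\label{lem:transfer}
Assume \eqref{eq:B} and let $\bC$ be $j$-admissible. For every uniformly
continuous $f\in\cC(\D\setminus\bC)$, we have
$\gamma_n^jEf(X_n)-\mu_n^{(j)}(f)\to0$.
\end{lem}

\begin{proof}
Suppose $f$ vanishes on $\bC^r$, and choose $\delta$ with $2(j+1)\delta<r$. Let
$S=X_n^\delta$ and $J=X_n-S$, and let $N$ be the number of jumps of $J$ in
$[0,1]$. If $N<j$, then $J\in\bC$, so $f(X_n)=0$ unless
$\|S\|>2(j+1)\delta$. By Lemma \ref{lem:small} this last event and the event
$\{N>j\}$ both have probability $O(\gamma_n^{-j-1})$.

Let $\omega$ be the modulus of continuity of $f$. Since $S$ is independent of
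$J$ and $\|S\|\to0$ in probability,
\[
E\bigl[|f(X_n)-f(J)|;N=j\bigr]\leq P[N=j]\,E\omega(\|S\|)=o(\gamma_n^{-j}).
\]
Finally, the integrand defining $\mu_n^{(j)}(f)$ vanishes when some
$|y_i|\leq\delta$, since dropping that term leaves an element of $\bC$. Hence
$\mu_n^{(j)}(f)$ is bounded, and
$\gamma_n^jE[f(J);N=j]=e^{-\bnu_n(\delta)}\mu_n^{(j)}(f)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:equiv}.}
Statement (i) implies \eqref{eq:B}. Under \eqref{eq:B}, apply Lemma
\ref{lem:transfer} with $j=1$, $\bC=\{0\}$ and $f(\xi)=g(\xi(1))$, where
$g\in\cC(\B\setminus\{0\})$ is uniformly continuous. We get
$\gamma_nEg(X_n(1))-\mu_n(g)\to0$. So (i) and (ii) are equivalent and have the
same limit.

Assume (ii). The limit $\mu$ is carried by $\bK$. Take $f$ and $\delta$ as in
Lemma \ref{lem:transfer}, with $\mu\{|y|=\delta\}=0$. The restrictions of
$\mu_n$ to $\{|y|\geq\delta\}$ converge weakly, and so do their $j$-fold
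products. For fixed $u$, the function $f(\sum y_i1_{[u_i,1]})$ is bounded and
continuous in $y$. Dominated convergence in $u$ gives
$\mu_n^{(j)}(f)\to\mu^{(j)}(f)$. This proves \eqref{eq:main} and (iv). Clearly
(iv) implies (iii).

Assume (iii), with limit $m$. By Lemma \ref{lem:rho}(i) and independence of
increments,
\[
P[|X_n(1/j)|>r]^j\leq P[\rho_j(X_n)>r]=O(\gamma_n^{-j}).
\]
Thus $P[|X_n(1)|>jr]\leq jP[|X_n(1/j)|>r]=O(1/\gamma_n)$, which is
\eqref{eq:B}. Lemma \ref{lem:transfer} and the Portmanteau theorem now give
$\mu_n^{(j)}\to m$ in $\M(\D\setminus\D_{\leq j-1})$. In particular $m$ is
carried by the closed set $\D_{\leq j}$.

On $\D_{\leq j}\setminus\D_{\leq j-1}$ the jumps $y_1(\xi),\dots,y_j(\xi)$,
listed in order of time, are continuous functions of $\xi$, and
$\rho_j=\min_i|y_i|$. Given $g_1,\dots,g_j\in\cC(\B\setminus\{0\})$, the
function $\prod_ig_i(y_i(\xi))$ vanishes where $\rho_j\leq r$, for some $r>0$.
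By Tietze's theorem it extends to an element of
$\cC(\D\setminus\D_{\leq j-1})$. Therefore
\[
\prod_{i=1}^j\mu_n(g_i)\to j!\int\prod_{i=1}^jg_i(y_i(\xi))\,m(d\xi).
\]
As $m\neq0$, there is a $g$ for which the right side, with all $g_i=g$, equals
$c^j$ for some $c>0$. Then $\mu_n(g)\to c$, and for every $g_1$,
\[
\mu_n(g_1)\to j!\,c^{1-j}\int g_1(y_1(\xi))\prod_{i=2}^jg(y_i(\xi))\,m(d\xi).
\]
The right side is the integral of $g_1$ against a nonzero measure in
$\M(\B\setminus\{0\})$. This proves (ii). \qed

\subsubsection{Proof of Theorem \ref{thm:range}.}
We have $\nu_n/\lambda_n\to\mu$. So $\gamma_n\nu_n$ has a nonzero limit exactly
when $\gamma_n\lambda_n$ has a limit in $(0,\infty)$. We may therefore assume
$\lambda_n\to0$ and $\gamma_n=1/\lambda_n$, and we must show that \eqref{eq:B}
is equivalent to the last two conditions in \eqref{eq:range}. Put
$L=\log\gamma_n$ and
$v_n=T_n\sigma^2(x_n)/x_n^2=\sup_\phi\Var\phi(X_n^1(1))$.

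{\sc Necessity.} Clearly \eqref{eq:B} gives $X_n(1)\to0$ in probability. Fix
$0<\delta<1$ and let $\theta=L/(4\delta)$. By Lemma \ref{lem:small}, for large
$n$,
\[
E e^{\theta|X_n^\delta(1)|}\leq\sum_{k\geq0}\gamma_n^{(k+1)/2}(C/\gamma_n)^k
\leq\gamma_n .
\]
Let $W=\phi(X_n^\delta(1))$. The L\'evy--Khintchine formula and the inequality
$2(\cosh z-1)\geq z^2$ give
\[
\theta^2\Var W\leq\log Ee^{\theta W}+\log Ee^{-\theta W}\leq2L .
\]
Hence $Lv_n\leq32\delta^2+L\bnu_n(\delta)$, and the last term tends to $0$. Let
$\delta\downarrow0$.

{\sc Sufficiency.} We use the following inequality of Einmahl and Li
\cite[Section 3]{EL}. Let $W_1,\dots,W_m$ be independent and centered in $\B$,
with sum $W$, and let $v=\sup_\phi\Var\phi(W)$. For $p>2$ and $r>0$,
\begin{equation}\label{eq:EL}
P[|W|\geq2E|W|+r]\leq e^{-r^2/(3v)}+C_pr^{-p}\sum_iE|W_i|^p .
\end{equation}
By passing to subsequences we may treat $T_n\geq1$ and $T_n<1$ separately.

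Suppose $T_n\geq1$, and let $Y=X_n^1$. Since
$P[Y(1)\neq X_n(1)]\leq\lambda_n$, we have $Y(1)\to0$ in probability. Parts (i)
and (iii) of Lemma \ref{lem:max} then give $E|Y(1)|\to0$. Write $Y(1)-EY(1)$ as
the sum of $m=\lceil T_n\rceil\leq2T_n$ iid increments. Each is distributed as
$(Z^{x_n}(t)-EZ^{x_n}(t))/x_n$, where $t=T_n/m\leq1$.

Take $p>\alpha\vee2$. For $x\geq1$, $|Z^x(t)|$ is at most $\|Z^1\|$ plus the sum
of the norms of those jumps in $[0,1]$ whose norms lie in $(1,x]$. The variable
$\|Z^1\|$ and the number of jumps of norm greater than $1$ have all moments. So
by Karamata's theorem,
\[
E|Z^x(t)|^p\leq C+C\int_{1<|y|\leq x}|y|^p\nu(dy)=O(x^p\bnu(x)).
\]
Now \eqref{eq:EL} gives
$P[|X_n(1)|>2r]\leq e^{-r^2/(3v_n)}+O(\lambda_n)$. This is $O(\lambda_n)$
because $Lv_n\to0$.

Suppose $T_n<1$. The case $T_n=1$, $a_n=0$ and Lemma \ref{lem:max}(i) give
$P[\|Z\|>rx_n]=O(\bnu(x_n))$. By Lemma \ref{lem:max}(ii),
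$P[|Z(T_n)|>2rx_n]=O(\lambda_n)$. Since also $X_n(1)\to0$ in probability, we
have $a_n/x_n\to0$, and \eqref{eq:B} follows. \qed

\section{Finding all the hidden jumps at once}\label{sec:uniform}

\subsection{Bounds for an arbitrary L\'evy process}
Let $X$ be a L\'evy process in $\B$ and fix $r$ with $\lambda:=\bnu(r)>0$. Let
$N$ count the jumps in $[0,1]$ of norm greater than $r$. Given $N=j$, the
process $X$ is distributed as
\begin{equation}\label{eq:jjumps}
X^r+\sum_{i=1}^j\eta_i1_{[U_i,1]},
\end{equation}
where the $\eta_i$ have law $\nu(\cdot\cap\{|y|>r\})/\lambda$, the $U_i$ are
uniform on $[0,1]$, and all the variables are independent. Let $\Delta_j(X,r)$
be the total variation distance between the law of \eqref{eq:jjumps} and the law
of $X$ given $\rho_j(X)>r$. By Lemma \ref{lem:rho}(i),
$\{N=j\}\subset\{\rho_j(X)>r\}$. Consequently
\begin{equation}\label{eq:TV}
\Delta_j(X,r)=1-\frac{e^{-\lambda}\lambda^j/j!}{P[\rho_j(X)>r]} .
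\end{equation}
When $\Delta_j$ is small, \eqref{eq:jjumps} describes the conditioned process on
all Borel sets, with no continuity requirement. Define
\[
G(s)=P[\osc(X^r,[0,s])>r],\qquad q=-\log(1-G(1)).
\]

\begin{prop}\label{prop:bounds}
We have $P[\rho_1(X)>r]=1-e^{-\lambda-q}$ and $G(s)\leq2qs$ for $0<s\leq1$. For
every $j\geq1$,
\[
e^{-\lambda}\frac{\lambda^j}{j!}\leq P[\rho_j(X)>r]\leq\frac{(\lambda+2q)^j}{j!}.
\]
\end{prop}

\subsection{Asymptotics uniform in the number of jumps}
Return to a sequence $X_n$. By scaling we may take $r=1$. Write
$\lambda_n=\bnu_n(1)>0$, $G_n$ and $q_n$ for the quantities above. Our only
hypothesis is the principle of one big jump,
\begin{equation}\label{eq:one}
P[\rho_1(X_n)>1]\sim\lambda_n\to0 .
\end{equation}
Equivalently, $\lambda_n\to0$ and $q_n=o(\lambda_n)$. By \eqref{eq:main} with
$j=1$, this holds in the setting of Theorem \ref{thm:equiv} whenever
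$\mu\{|y|=1\}=0<\mu\{|y|>1\}$. In particular it holds throughout the range
\eqref{eq:range}. For $\theta>0$ put
\[
\psi_n(\theta)=\frac{\theta^2}{\lambda_n}\int_0^\infty e^{-\theta s}
G_n(s\wedge1)\,ds\leq\frac{2q_n}{\lambda_n}.
\]

\begin{thm}\label{thm:uniform}
Assume \eqref{eq:one}. As $n\to\infty$, uniformly in $j\geq1$,
\begin{equation}\label{eq:uniform}
P[\rho_j(X_n)>1]\sim\frac{\lambda_n^j}{j!}\,\Theta_n(j),\qquad
\Theta_n(j):=\inf_{\theta>0}e^{\theta-j}
\Bigl(\frac{j\,(1+\psi_n(\theta))}{\theta}\Bigr)^j,
\end{equation}
and $\log\Theta_n(j)=(1+o(1))\,j\psi_n(j)$. Consequently, for any sequence
$j_n$, we have $\Delta_{j_n}(X_n,1)\to0$ if and only if $j_n\psi_n(j_n)\to0$.
This is always so when $j_n$ is bounded.
\end{thm}

Regular variation plays no role here. Call $\nu$ \emph{subexponential} if the
distribution $F$ on $(1,\infty)$ with tail $\bnu(x)/\bnu(1)$ satisfies
$\overline{F*F}(x)\sim2\overline F(x)$.

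\begin{cor}\label{cor:subexp}
Let $Z$ be a L\'evy process in $\B$ with $\bnu(x)>0$ for all $x$. If $\nu$ is
subexponential, then for every $j\geq1$,
\begin{equation}\label{eq:subexp}
P[\rho_j(Z)>x]\sim\frac{\bnu(x)^j}{j!}\quad\text{and}\quad\Delta_j(Z,x)\to0,
\qquad x\to\infty.
\end{equation}
Conversely, if $Z$ is real with positive jumps and \eqref{eq:subexp} holds for
one $j$, then $\nu$ is subexponential.
\end{cor}

For $j=1$ the direct statement is essentially contained in \cite{RS}, and the
converse is in the spirit of \cite{EGV}.

\subsection{Proofs}
\subsubsection{Preliminaries.}
Set $\tau_0=0$ and
$\tau_i=\inf\{t>\tau_{i-1}:\osc(X,[\tau_{i-1},t])>r\}$. These stopping times
increase strictly, by right continuity, and they are finite because
$\lambda>0$. By the strong Markov property their increments are iid.

\begin{lem}\label{lem:renewal}
Almost surely, $\rho_j(X)>r$ if and only if $\tau_j<1$. Moreover,
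\begin{equation}\label{eq:tau}
P[\tau_1\geq s]=e^{-\lambda s}(1-G(s)),\qquad s>0.
\end{equation}
\end{lem}

\begin{proof}
Because left limits exist, $\osc(X,[a,b))=\sup_{t<b}\osc(X,[a,t])$. Thus the
oscillation on each $[\tau_{i-1},\tau_i)$ is at most $r$. If $\tau_j\geq1$, then
$j$ of these intervals cover $[0,1)$. Since $X(1)=X(1-)$ almost surely, we get
$\rho_j(X)\leq r$.

Suppose $\tau_j<1$, and pick $t_j\in(\tau_j,1)$. Then
$\osc(X,[\tau_{j-1},t_j])>r$. By right continuity there is
$t_{j-1}\in(\tau_{j-1},t_j)$ with $\osc(X,[t_{j-1},t_j])>r$. Continue backwards
to $t_0$. Lemma \ref{lem:rho}(i) gives $\rho_j(X)>r$.

Finally, up to a null set, $\tau_1\geq s$ means $\osc(X,[0,s])\leq r$. This
happens exactly when $[0,s]$ contains no jump of norm greater than $r$ and
$\osc(X^r,[0,s])\leq r$. These two events are independent.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:bounds}.}
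The identity follows from Lemma \ref{lem:renewal}, and the lower bound is
$P[N=j]$. With $m=\lfloor1/s\rfloor$, independence of increments gives
$e^{-q}\leq(1-G(s))^m$, so $G(s)\leq2qs$. By \eqref{eq:tau},
$P[\tau_1<s]\leq(\lambda+2q)s$ for $s\leq1$. Hence for $t\leq1$,
\[
P[\tau_j<t]\leq(\lambda+2q)E(t-\tau_{j-1})^+
=(\lambda+2q)\int_0^tP[\tau_{j-1}<s]\,ds,
\]
and the upper bound follows by induction. \qed

\subsubsection{Proof of Theorem \ref{thm:uniform}.}
We drop the index $n$ and put $c=2q/\lambda\to0$. The function $G$ is left
continuous, since $X^1$ has no fixed jump times. Let $\Psi$ be the measure on
$[0,1)$ with $\Psi[0,s)=G(s)/\lambda$ for $s\leq1$. Then
$\psi(\theta)=\theta\int e^{-\theta s}\Psi(ds)\leq c$. Since
$z^ke^{-z}\leq Ce^{-z/2}$ for $k=0,1,2$, we also have
\begin{equation}\label{eq:mom}
\theta\int(\theta s)^ke^{-\theta s}\Psi(ds)\leq Cc,\qquad k=0,1,2,\quad\theta>0.
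\end{equation}
Here and below, $C$ and the constants in $O(\cdot)$ are absolute.

{\sc Reduction to a convolution.} By \eqref{eq:tau}, the law of $\tau_1$ on
$[0,1)$ is $\lambda e^{-\lambda s}\{(1-G(s))ds+\Psi(ds)\}$. When
$s_1+\dots+s_j<1$ and $q<1/2$,
\[
e^{-\lambda}(1-2q)\leq\prod_ie^{-\lambda s_i}(1-G(s_i))\leq1 .
\]
Let $H(ds)=ds+\Psi(ds)$ on $[0,\infty)$. Lemma \ref{lem:renewal} gives,
uniformly in $j$,
\begin{equation}\label{eq:conv}
P[\rho_j(X)>1]\sim\lambda^jH^{*j}[0,1).
\end{equation}

{\sc Tilting.} The Laplace transform of $H$ is
$\hat H(\theta)=(1+\psi(\theta))/\theta$. The smooth function
$e^\theta\hat H(\theta)^j$ tends to infinity at both ends of $(0,\infty)$. From
now on let $\theta$ be a point where it is smallest. Let $W_1,\dots,W_j$ be iid,
with $W_i/\theta$ having law $e^{-\theta s}H(ds)/\hat H(\theta)$. Minimality
gives $\theta=jEW_1$, and
\begin{equation}\label{eq:tilt}
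H^{*j}[0,1)=e^\theta\hat H(\theta)^j\,
E\Bigl[e^{-(\theta-\sum W_i)};\sum W_i<\theta\Bigr].
\end{equation}
The law of $W_i$ is a mixture of two components. Call $i$ \emph{exceptional} if
$W_i$ is drawn from the one due to $\Psi$; otherwise $W_i$ is standard
exponential. By \eqref{eq:mom}, $E[W_1^k;1\text{ exceptional}]\leq Cc$ for
$k=0,1,2$. In particular $\theta=j(1+O(c))$.

Let $M$ be the number of unexceptional indices, and let $\zeta$ be $\theta$
minus the sum of the exceptional $W_i$. Condition on the exceptional indices and
values, and integrate out a gamma variable of shape $M$. The expectation in
\eqref{eq:tilt} becomes $Ep(M,\zeta)$, where
\[
p(m,z)=e^{-z}z^m/m!\quad(z>0),\qquad p(m,z)=0\quad(z\leq0).
\]
The variable $j-M$ is binomial with mean at most $cj$. Also
\[
\zeta-M=(\theta-j)-\sum_{i=1}^j(W_i-1)1_{[i\text{ exceptional}]}
\]
has mean zero and variance $O(cj)$.

We claim that $Ep(M,\zeta)\sim p(j,j)$ uniformly in $j$. It is enough to check
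this along sequences on which $j$ is constant or $j\to\infty$. In the first
case, $P[M=j,\zeta=\theta]\to1$ and $\theta\to j$, so the claim is clear. In the
second, $M/j\to1$ and $(\zeta-M)/\sqrt j\to0$ in probability. Stirling's formula
then gives $p(M,\zeta)/p(j,j)\to1$ in probability. On $\{M\geq j/2\}$ this ratio
is at most $p(M,M)/p(j,j)\leq C$. Elsewhere it is $O(\sqrt j)$, while
$P[M<j/2]=O(c/j)$ by Chebyshev's inequality. The claim follows, and together
with \eqref{eq:conv} and \eqref{eq:tilt} it proves \eqref{eq:uniform}.

{\sc The size of $\Theta$.} Evaluating the expression in \eqref{eq:uniform} at
the point $j$ gives $\log\Theta(j)\leq j\psi(j)$. For a lower bound write the
minimizer as $\theta=j(1+u)$, where $u=O(c)$. For small $c$,
\[
j^{-1}\log\Theta(j)=u-\log(1+u)+\log(1+\psi(\theta))
\geq u^2/3+(1-c)\psi(\theta).
\]
Use $e^{-ujs}\geq1-|u|js$, then the Cauchy--Schwarz inequality and
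\eqref{eq:mom}. This gives
\[
\psi(\theta)\geq(1+u)\Bigl(\psi(j)-|u|\sqrt{Cc\,\psi(j)}\Bigr)
\geq(1-O(c))\psi(j)-u^2/3 .
\]
Thus $\log\Theta(j)\geq(1-O(c))j\psi(j)$. The assertions about $\Delta_{j_n}$
follow from \eqref{eq:TV} and $\psi\leq c$. \qed

\subsubsection{Proof of Corollary \ref{cor:subexp}.}
We have $\rho_1(Z)\leq2\|Z^1\|+\Sigma$, where $\Sigma$ is the sum of the norms
of those jumps in $[0,1]$ whose norms exceed $1$. The two terms are independent,
and the first has an exponentially bounded tail by Lemma \ref{lem:max}(iii). We
recall three facts about a subexponential $\nu$ \cite[Chapter 3]{FKZ}. The
compound Poisson sum satisfies $P[\Sigma>x]\sim\bnu(x)$. Exponentially bounded
tails are $o(\bnu(x))$. Adding an independent nonnegative variable with tail
$o(\bnu(x))$ preserves the equivalence. Together with
$P[\rho_1(Z)>x]\geq1-e^{-\bnu(x)}$, they give \eqref{eq:one} for $Z/x$. So
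Theorem \ref{thm:uniform} applies.

For the converse take $r=x$. Consider the event that $N=j-1$, that all these
jumps occur after time $1/2$, and that $\osc(Z^x,[0,1/2])>x$. By Lemma
\ref{lem:rho}(i) it is contained in $\{\rho_j(Z)>x\}$, and it is disjoint from
$\{N=j\}$. Its probability is $e^{-\lambda}(\lambda/2)^{j-1}G(1/2)/(j-1)!$.
Therefore \eqref{eq:subexp} forces $G(1/2)=o(\bnu(x))$.

Choose $a>0$ with $P[\|Z^1\|\leq a]>0$, and consider paths with exactly two
jumps of size in $(1,x]$ before time $1/2$. We obtain
\[
(F\times F)\{y_1\leq x,\ y_2\leq x,\ y_1+y_2>x+a\}=o(\overline F(x)).
\]
The set on the left contains $(x-1,x]\times(a+1,x]$, so
$\overline F(x-1)\sim\overline F(x)$. It follows that
\[
\overline{F*F}(x+a)\leq(2+o(1))\overline F(x)\sim2\overline F(x+a).
\]
The reverse inequality holds asymptotically for every distribution on
$(0,\infty)$ with unbounded support. \qed

\section{Counting the hidden jumps}\label{sec:count}

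We now take $\B=\R$ and compute $\psi_n$. Assume that
$\lambda_n=\bnu_n(1)\to0$ and that \eqref{eq:B} holds with
$\gamma_n=1/\lambda_n$. Assume also that there are $\alpha_\pm\geq0$, with
$\alpha=\alpha_++\alpha_->0$, such that
\begin{equation}\label{eq:local}
\lim_{u_0\downarrow0}\limsup_{n\to\infty}\sup_{0<u\leq u_0}
\Bigl|\frac{\nu_n(\pm(1-u,1])}{u\lambda_n}-\alpha_\pm\Bigr|=0 .
\end{equation}
For the processes \eqref{eq:scaled}, these assumptions hold throughout the range
\eqref{eq:range} if $\nu$ has a density $h$ outside a bounded interval and
\begin{equation}\label{eq:density}
xh(\pm x)/\bnu(x)\to\alpha_\pm,\qquad x\to\infty.
\end{equation}
For positive jumps, \eqref{eq:density} is satisfied whenever $h$ is regularly
varying with index $-\alpha-1$. Define
\[
m_n(t)=E\bigl[|X_n(t)|\wedge1\bigr],\qquad
V_n(j)=j\int_0^1e^{-jt}m_n(t)\,\frac{dt}t .
\]

\begin{thm}\label{thm:explicit}
Under these assumptions, as $n\to\infty$, uniformly in $j\geq1$,
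\begin{equation}\label{eq:explicit}
P[\rho_j(X_n)>1]=\frac{\lambda_n^j}{j!}
\exp\bigl\{(\alpha+o(1))V_n(j)+o(1)\bigr\}.
\end{equation}
For any sequence $j_n$, we have $\Delta_{j_n}(X_n,1)\to0$ if and only if
$j_nm_n(1/j_n)\to0$.
\end{thm}

{\bf Remark} on \eqref{eq:local}: Some local condition is unavoidable. Suppose
$X_n$ has a Gaussian component and $\nu_n\{1\}=p_n\lambda_n$. A jump of size $1$
then produces an oscillation greater than $1$ immediately, so
$G_n(s)\geq1-e^{-p_n\lambda_ns}$. Under \eqref{eq:one}, Theorem
\ref{thm:uniform} shows that $j_np_n\to0$ is necessary for
$\Delta_{j_n}(X_n,1)\to0$. Regular variation alone allows $p_n$ to vanish
arbitrarily slowly.

\subsection{Examples}
In each example $Z$ is a fixed real L\'evy process satisfying
\eqref{eq:density}.

\begin{exm}[Fixed time horizon]
Apply the theorem to $Z/x$, the scaling in \eqref{eq:LRR}. Since
$\int_{|y|>1}(|y|\wedge x)\nu(dy)=o(x)$, we have
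$E[|Z(t)|\wedge x]=E|Z^1(t)|+t\,o(x)$ uniformly in $t\leq1$. So for any
$j=j(x)$,
\[
\Delta_j(Z,x)\to0\quad\text{if and only if}\quad jE|Z^1(1/j)|=o(x).
\]
The quantity $jE|Z^1(1/j)|$ is the mean variation of $Z^1$ along the partition
of $[0,1]$ into $j$ equal parts. It is bounded in $j$ if $Z$ has bounded
variation, and otherwise it tends to infinity by Fatou's lemma. Therefore
\[
\sup_{j\geq1}\Bigl|\frac{j!\,P[\rho_j(Z)>x]}{\bnu(x)^j}-1\Bigr|\to0
\]
if and only if $Z$ has bounded variation.
\end{exm}

\begin{exm}[The critical window]
If $Z$ has Gaussian variance $\sigma^2>0$, then
$E|Z^1(t)|\sim\sigma\sqrt{2t/\pi}$ as $t\downarrow0$. Hence, uniformly in $j$,
\[
P[\rho_j(Z)>x]=\frac{\bnu(x)^j}{j!}
\exp\Bigl\{(\alpha\sigma+o(1))\frac{\sqrt{2j}}x+o(1)\Bigr\}.
\]
If $j/x^2\to a\in[0,\infty]$, then
$\Delta_j(Z,x)\to1-\exp\{-\alpha\sigma\sqrt{2a}\}$. For a strictly stable
process of index $\alpha\in(1,2)$, $E|Z^1(t)|$ is of order $t^{1/\alpha}$, and
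for the Cauchy process it is of order $t\log(1/t)$. This gives two more rows of
Table \ref{table}.
\end{exm}

\begin{exm}[Linear scaling]
Let $Z$ be centered with $\alpha>1$, and let $X_n=Z(n\cdot)/n$ as in
\cite{RBZ}. With $t=n/j$, we have $jm_n(1/j)=t^{-1}E[|Z(t)|\wedge n]$. If
$t\to\infty$, this tends to $0$ by the law of large numbers in $L^1$. If $t$
stays bounded, it is bounded below by a positive constant. So the $j$-jump
description is valid exactly for $j=o(n)$.
\end{exm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
process $Z$&scaling&$\Delta_j\to0$ if and only if\\
\hline\hline
bounded variation&$Z/x$&no restriction on $j$\\
Cauchy&$Z/x$&$\log j=o(x)$\\
strictly stable, $1<\alpha<2$&$Z/x$&$j=o(x^{\alpha/(\alpha-1)})$\\
with a Gaussian component&$Z/x$&$j=o(x^2)$\\
centered, $\alpha>1$&$Z(n\cdot)/n$&$j=o(n)$\\
\hline
\end{tabular}
\medskip
\caption{The number of recoverable jumps under \eqref{eq:density}.}
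\label{table}
\end{table}

\subsection{Details}
We prove Theorem \ref{thm:explicit}. We drop the index $n$ and let $S=X^{1/8}$,
$b=ES(1)$ and $\ell(t)=E|S(t)|$. Constants are independent of $n$, $s$ and $j$,
and estimates hold for large $n$.

\subsubsection{Preliminaries.}
Summing the geometric bound in Lemma \ref{lem:small} gives, for each $u>0$,
\begin{equation}\label{eq:Stail}
E\bigl[1+\|S\|_s;\|S\|_s>u\bigr]\leq C_u\lambda s,\qquad 0<s\leq1.
\end{equation}
Hence $E\|S\|\to0$ and $b\to0$. Since $P[X(t)\neq S(t)]=O(\lambda t)$, we also
get
\begin{equation}\label{eq:ellm}
|\ell(t)-m(t)|\leq C\lambda t,\qquad 0<t\leq1 .
\end{equation}
For a random walk with integrable steps, the Kac--Spitzer formula \cite{Spitzer}
states that $E\max_{0\leq k\leq m}S_k=\sum_{k=1}^mES_k^+/k$. Apply it to $\pm S$
along dyadic partitions. For fixed $n$ we have $\ell(t)=O(\sqrt t)$, so the
Riemann sums converge. Since $E(\pm S(t))^+=(\ell(t)\pm bt)/2$, we obtain
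\begin{equation}\label{eq:spitzer}
E\sup_{t\leq s}(\pm S(t))=\tfrac12(R(s)\pm bs),\qquad
R(s):=\int_0^s\ell(t)\frac{dt}t .
\end{equation}
Thus $R(s)=E\osc(S,[0,s])$. In particular $R$ is nondecreasing and subadditive,
$R(1)\to0$, and by Lemma \ref{lem:max}(i),
\begin{equation}\label{eq:Rell}
\ell(s)\leq R(s)\leq2c_0^2\,\ell(s).
\end{equation}

\begin{lem}\label{lem:G}
Uniformly in $0<s\leq1$,
\[
G(s)=\lambda\Bigl\{(\alpha+o(1))\int_0^sR(u)\,du+o(1)s^2\Bigr\}.
\]
\end{lem}

\begin{proof}
The process $X^1$ is the sum of $S$ and an independent compound Poisson process.
The L\'evy measure $\nu'$ of the latter is the restriction of the L\'evy measure
of $X$ to $\{1/8<|y|\leq1\}$, and it has mass $O(\lambda)$. Two or more of its
jumps occur in $[0,s]$ with probability $O(\lambda^2s^2)$. By Lemma
\ref{lem:small} with $k=2$,
\[
P[\osc(S,[0,s])>1]\leq P[\|S\|_s>1/2]=O(\lambda^2s^2).
\]
It remains to consider one jump $y$, at a time $u\in(0,s)$, on the event
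$\osc(S,[0,s])\leq1$. Put
\[
A^\pm_u=\sup_{u\leq t\leq s}(\pm S(t))-\inf_{0\leq t\leq u}(\pm S(t))\geq0 .
\]
Almost surely $S$ is continuous at $u$. The oscillation of $S+y1_{[u,s]}$ then
exceeds $1$ exactly when $|y|+A_u^\pm>1$, where $\pm$ is the sign of $y$.
Therefore
\[
G(s)=\sum_\pm\int_0^sE\,\nu'\bigl(\pm(1-A_u^\pm,1]\cap\pm(0,1]\bigr)\,du
+O(\lambda^2s^2).
\]
Given $\epsilon>0$, use \eqref{eq:local} to choose $u_0<1/2$ so that the
supremum there is at most $\epsilon$ for large $n$. Apply this on
$\{A_u^\pm\leq u_0\}$. On the complement apply \eqref{eq:Stail}, noting that
$A_u^\pm\leq2\|S\|_s$. The integrand then differs from
$\lambda\alpha_\pm EA_u^\pm$ by at most
$\epsilon\lambda EA_u^\pm+C_\epsilon\lambda^2s$.

Split $A_u^\pm$ at $S(u)$ and reverse time on $[0,u]$. By \eqref{eq:spitzer},
\[
EA_u^\pm=\tfrac12\bigl(R(u)+R(s-u)\pm bs\bigr),\qquad
\int_0^sEA_u^\pm\,du=\int_0^sR(u)\,du\pm\tfrac12bs^2 .
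\]
Since $b\to0$, $\lambda\to0$ and $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:explicit}.}
Lemma \ref{lem:G} and $R(1)\to0$ give $G(1)=o(\lambda)$, so \eqref{eq:one}
holds. Substitute the lemma into the definition of $\psi$, and use
$j^3\int_0^\infty e^{-js}s^2ds=2$. Uniformly in $j$,
\[
j\psi(j)=(\alpha+o(1))I(j)+o(1),\qquad I(j):=j^2\int_0^1e^{-ju}R(u)\,du .
\]
By Fubini's theorem and \eqref{eq:ellm},
\[
I(j)=j\int_0^1e^{-jt}\ell(t)\frac{dt}t-je^{-j}R(1)=V(j)+o(1),
\]
again uniformly in $j$. Theorem \ref{thm:uniform} now gives
\eqref{eq:explicit}.

Monotonicity and subadditivity of $R$ give $R(u)\leq(1+ju)R(1/j)$ for all $u$,
and $R(u)\geq R(1/j)/2$ for $u\geq1/(2j)$. Hence
\[
\frac{jR(1/j)}{4e}\leq I(j)\leq2jR(1/j).
\]
By \eqref{eq:Rell} and \eqref{eq:ellm}, $I(j_n)\to0$ if and only if
$j_nm_n(1/j_n)\to0$. The last assertion follows from Theorem
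\ref{thm:uniform}. \qed

\begin{thebibliography}{99}

\bibitem{AL} I. Armend\'ariz and M. Loulakis. Conditional distribution of heavy
tailed random variables on large deviations of their sum.
\emph{Stochastic Process. Appl.}, 121:1138--1147, 2011.

\bibitem{BBRZ} M. Bazhba, J. Blanchet, C.-H. Rhee and B. Zwart. Sample path
large deviations for L\'evy processes and random walks with Weibull increments.
\emph{Ann. Appl. Probab.}, 30:2695--2739, 2020.

\bibitem{BBY} Q. Berger, M. Birkner and L. Yuan. Collective vs.\ individual
behaviour for sums of i.i.d.\ random variables: appearance of the one-big-jump
phenomenon. \emph{Ann. Fac. Sci. Toulouse Math.}, 33:1413--1485, 2024.

\bibitem{BLWZ} J. Blanchet, R. J. A. Laeven, X. Wang and B. Zwart. Sample path
large deviations for multivariate heavy-tailed Hawkes processes and related
L\'evy processes. arXiv:2504.01119, 2025.

\bibitem{DF} B. Das and V. Fasen-Hartmann. Aggregating heavy-tailed random
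vectors: from finite sums to L\'evy processes. Preprint, 2023.

\bibitem{DDS} D. Denisov, A. B. Dieker and V. Shneer. Large deviations for
random walks under subexponentiality: the big-jump domain.
\emph{Ann. Probab.}, 36:1946--1991, 2008.

\bibitem{DTW} C. Dombry, C. Tillier and O. Wintenberger. Hidden regular
variation for point processes and the single/multiple large point heuristic.
\emph{Ann. Appl. Probab.}, 32:191--234, 2022.

\bibitem{EL} U. Einmahl and D. Li. Characterization of LIL behavior in Banach
space. \emph{Trans. Amer. Math. Soc.}, 360:6677--6693, 2008. The inequality used
here is Theorem 4 of arXiv:math/0608687.

\bibitem{EGV} P. Embrechts, C. M. Goldie and N. Veraverbeke. Subexponentiality
and infinite divisibility. \emph{Z. Wahrsch. Verw. Gebiete}, 49:335--347, 1979.

\bibitem{FKZ} S. Foss, D. Korshunov and S. Zachary. \emph{An Introduction to
Heavy-Tailed and Subexponential Distributions}. Springer, second edition, 2013.

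\bibitem{HL} H. Hult and F. Lindskog. Extremal behavior of regularly varying
stochastic processes. \emph{Stochastic Process. Appl.}, 115:249--274, 2005.

\bibitem{HLMS} H. Hult, F. Lindskog, T. Mikosch and G. Samorodnitsky. Functional
large deviations for multivariate regularly varying random walks.
\emph{Ann. Appl. Probab.}, 15:2651--2680, 2005.

\bibitem{LRR} F. Lindskog, S. I. Resnick and J. Roy. Regularly varying measures
on metric spaces: hidden regular variation and hidden jumps.
\emph{Probab. Surv.}, 11:270--314, 2014. arXiv:1307.5803.

\bibitem{MS} S. J. Montgomery-Smith. Comparison of sums of independent
identically distributed random vectors.
\emph{Probab. Math. Statist.}, 14:281--285, 1993.

\bibitem{Nagaev} S. V. Nagaev. Large deviations of sums of independent random
variables. \emph{Ann. Probab.}, 7:745--789, 1979.

\bibitem{RBZ} C.-H. Rhee, J. Blanchet and B. Zwart. Sample path large deviations
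for L\'evy processes and random walks with regularly varying increments.
\emph{Ann. Probab.}, 47:3551--3605, 2019.

\bibitem{RS} J. Rosi\'nski and G. Samorodnitsky. Distributions of subadditive
functionals of sample paths of infinitely divisible processes.
\emph{Ann. Probab.}, 21:996--1014, 1993.

\bibitem{Spitzer} F. Spitzer. A combinatorial lemma and its application to
probability theory. \emph{Trans. Amer. Math. Soc.}, 82:323--339, 1956.

\bibitem{SR} Z. Su and C.-H. Rhee. Sample-path large deviations for L\'evy
processes and random walks with lognormal increments. arXiv:2410.20799, 2024.

\bibitem{WX} H. Wu and W. Xu. Uniform local asymptotics for L\'evy processes
with subexponential jumps. arXiv:2608.11637, 2026.

\end{thebibliography}
\end{document}
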